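\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,cite}

\title{On the completeness of quasiwronskian solutions of a noncommutative modified KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}

\begin{document}
\maketitle

\begin{abstract}
The quasiwronskian solutions of the noncommutative modified KP equation are shown to be dense among all of its smooth solutions. The fields take values in an arbitrary Banach algebra, and the domain is any open subset of $\bR^3$ which meets each line parallel to the $x$-axis in an interval. No analyticity, smallness, decay or periodicity is assumed. The approximating solutions may be chosen rational, or built from real exponentials with prescribed wave numbers. The same result is proved for the noncommutative KP equation, which includes the scalar KP-II equation.
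\end{abstract}

\section{Introduction}

Quasideterminants are now a standard way of writing exact solutions of noncommutative soliton equations. For the noncommutative KP equation (ncKP) this goes back to Etingof, Gelfand and Retakh \cite{EGR}, and Gilson and Nimmo \cite{GN} derived its quasiwronskian and quasigrammian solutions from Darboux transformations. Gilson, Nimmo and Sooman \cite{GNS} then proved that quasiwronskians also solve the noncommutative modified KP equation (ncmKP). Later work has added quasigrammian solutions of ncmKP \cite{GNS2}, extended versions of both equations \cite{ext}, and solutions found by direct linearisation \cite{BM1,BM2}. These constructions leave open how much of the solution set they reach.

For a linear equation with constant coefficients the answer is Malgrange's theorem \cite{Mal}: on a convex domain, exponential polynomial solutions are dense among smooth solutions (see \cite{Kal} for other domains). For soliton equations, the closest results concern Taylor series or special classes of solutions. Sato \cite{Sato} described the formal solutions of the full KP hierarchy by an infinite Grassmannian, and Quaschner and Steneker \cite{QS} proved density of finite-gap solutions at the level of jets for some systems in $1+1$ dimensions. Marchenko \cite{Mar} studied the closure of the KdV multisolitons. Krichever \cite{Kri} proved a finite-gap approximation theorem for the periodic KP problem. Domrin \cite{Dom} described the local holomorphic solutions of a class of equations in $1+1$ dimensions by Gevrey scattering data.

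Here we prove a converse to the result of \cite{GNS}: \emph{every} smooth solution of ncmKP or ncKP on $\bR^3$, or on any domain convex in the $x$-direction, is a limit of quasiwronskians over the trivial vacuum. The convergence is uniform on compact sets, with all derivatives. To our knowledge this is new even for the scalar equations.

The theorem is stated in Section \ref{s2}. Its proof treats $x$ as the evolution variable. In Section \ref{s3} we replace a smooth solution by a Gevrey solution, which depends continuously on its Cauchy data. In Section \ref{s4} we construct multisolitons whose Cauchy data converge to a given exponential polynomial. These steps are combined in Section \ref{s5}. We borrow three ideas: Gaussian weights from Tr\`eves \cite{Tre}, norms with a shrinking radius from abstract Cauchy--Kovalevskaya theory \cite{Nir}, and one-sided exponential series from Gasymov \cite{Gas}.

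\section{The equations and their quasiwronskian solutions}\label{s2}

Let $\cA$ be a real unital Banach algebra, for instance real or complex matrices, quaternions, or bounded operators. Its complexification is $\cA_\bC$. The ncmKP equation of \cite{GNS}, for $\cA$-valued functions $w,W$ of $(x,y,t)$, is
\begin{equation}\label{mkp}
\begin{gathered}
-4w_t+w_{xxx}-6ww_xw+3W_y+3[w_x,W]_+-3[w_{xx},w]-3[W,w^2]=0,\\
W_x-w_y+[w,W]=0,
\end{gathered}
\end{equation}
where $[\,,]_+$ is the anticommutator. With the same scaling of $t$, the ncKP equation is
\begin{equation}\label{kp}
-4u_t+u_{xxx}+3(u^2)_x+3U_y-3[u,U]=0,\qquad U_x=u_y .
\end{equation}
We write $(a,b)$ for either $(w,W)$ or $(u,U)$. Both systems have the form
\begin{equation}\label{gen}
a_{xxx}=4a_t-3b_y+P_1(a,a_x,a_{xx},b),\qquad b_x=a_y+P_2(a,b),
\end{equation}
where $P_1,P_2$ are noncommutative polynomials without constant terms.

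\subsection{Darboux transformations}

Let $\Theta=(\theta_1,\dots,\theta_n)$ be a row of $\cA$-valued real-analytic solutions on $\bR^3$ of
\[
\theta_y=\theta_{xx},\qquad \theta_t=\theta_{xxx}.
\]
Scalar examples are $e^{\xi(z)}$, where $\xi(z)=xz+yz^2+tz^3$, and the polynomials $s_k$ defined by $e^{\xi(z)}=\sum_k s_kz^k$. Let $\widehat\Theta$ be the wronskian matrix with rows $\Theta,\Theta^{(1)},\dots,\Theta^{(n-1)}$, where superscripts denote $x$-derivatives. Wherever $\widehat\Theta$ is invertible, there is a unique operator
\[
\cD=\partial_x^n+d_1\partial_x^{n-1}+\dots+d_n\qquad\text{with}\qquad \cD\Theta=0 .
\]
Its coefficients are quasiwronskians. In particular, with $e_j$ the standard column vectors,
\[
Q:=d_1=\begin{vmatrix}\widehat\Theta&e_n\\ \Theta^{(n)}&\fbox{$0$}\end{vmatrix}
=-\Theta^{(n)}\widehat\Theta^{-1}e_n,\qquad
G:=d_n=\begin{vmatrix}\widehat\Theta&e_1\\ \Theta^{(n)}&\fbox{$0$}\end{vmatrix}
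=-\Theta^{(n)}\widehat\Theta^{-1}e_1 .
\]
It is known \cite{EGR,GN,GNS} that
\begin{equation}\label{qw}
(w,W)=(G^{-1}G_x,\;G^{-1}G_y),\qquad (u,U)=(-2Q_x,\,-2Q_y)
\end{equation}
solve \eqref{mkp} and \eqref{kp} respectively. These are the \emph{quasiwronskian solutions}. We call such a solution \emph{regular} at a point if $\widehat\Theta$ is invertible there and, in the ncmKP case, $G$ is invertible too.

With $r=\frac34(u_x+U)$, we have the usual Darboux identities
\begin{equation}\label{lax}
(\partial_y-\partial_x^2-u)\cD=\cD(\partial_y-\partial_x^2),\qquad
(\partial_t-\partial_x^3-\tfrac32u\partial_x-r)\cD=\cD(\partial_t-\partial_x^3).
\end{equation}
In each of them the difference of the two sides is an operator in $\partial_x$ of order less than $n$ which annihilates $\Theta$, and so vanishes. Applying them to the constant function $1$ gives the Miura relations
\begin{equation}\label{miura}
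u=G(W-w_x-w^2)G^{-1},\qquad r=(G_t-G_{xxx}-\tfrac32uG_x)G^{-1}.
\end{equation}

\begin{lem}\label{cont}
Suppose that a quasiwronskian solution $(a,b)$ is regular on a bounded half-open segment $I$ parallel to the $x$-axis, and that $a$, $b$ and each of their partial derivatives are bounded on $I$. Then it is also regular at the missing endpoint.
\end{lem}

\begin{proof}
In the ncmKP case, differentiate $G_x=Gw$ and $(G^{-1})_x=-wG^{-1}$ and apply Gronwall's inequality. By induction on the order, each derivative of $G^{\pm1}$ is bounded on $I$. By \eqref{miura}, each derivative of $u$ is therefore bounded in both cases. The first identity in \eqref{lax} reads
\[
2d_{k+1,x}=d_{k,y}-d_{k,xx}-ud_k,\qquad d_0=1 .
\]
Integration along $I$ and induction on $k$ show that each $d_k$ and each of its derivatives is bounded. Now $\widehat\Theta_x=T\widehat\Theta$, where $T$ is the companion matrix of $\cD$. Hence $(\widehat\Theta^{-1})_x=-\widehat\Theta^{-1}T$, and $\widehat\Theta^{-1}$ is bounded on $I$. In a Banach algebra, a limit of elements with bounded inverses is invertible. We apply this to $\widehat\Theta$ and then, for ncmKP, to $G$.
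\end{proof}

\subsection{Statement of the theorem}

An open set $\Omega\subseteq\bR^3$ is \emph{$x$-convex} if its intersection with each line parallel to the $x$-axis is an interval, possibly empty.

\begin{thm}\label{main}
Let $(a,b)$ be a smooth $\cA$-valued solution of the ncmKP equation or of the ncKP equation on an $x$-convex open set $\Omega$. For every compact $\cK\subset\Omega$, every $m\ge0$ and every $\varepsilon>0$, there is a quasiwronskian solution $(a',b')$ of the same equation, regular on $\cK$, such that $(a'-a,b'-b)$ and its derivatives of order at most $m$ have norm less than $\varepsilon$ on $\cK$. The functions $\theta_i$ may be chosen in either of the following forms:
\begin{enumerate}
\item[a)] polynomials in $x,y,t$;
\item[b)] finite sums $\sum_j e^{\xi(z_j)}c_{ji}$, with $c_{ji}\in\cA$ and with the $z_j$ in any prescribed bounded infinite subset of $\bR$.
\end{enumerate}
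\end{thm}

The approximating solution is allowed to have singularities outside $\cK$.

\section{The Cauchy problem in $x$}\label{s3}

Let $h(y,t)$ be a real-valued analytic function on $\bR^2$. We flatten the surface $x=h(y,t)$ by putting
\[
Z(x,y,t)=(Z_1,Z_2,Z_3,Z_4)^T=(a,a_x,a_{xx},b)^T\big|_{(x+h(y,t),\,y,\,t)} ,
\]
and we call $Z(0,y,t)$ the \emph{Cauchy data}. System \eqref{gen} becomes
\begin{equation}\label{sys}
Z_x=AZ+\cN(Z),\qquad
A=\begin{pmatrix}0&1&0&0\\0&0&1&0\\4\partial_t&0&0&-3\partial_y\\ \partial_y&0&0&0\end{pmatrix},
\end{equation}
where $\cN_1=\cN_2=0$ and
\begin{equation}\label{non}
\cN_4=P_2(Z_1,Z_4)-h_yZ_2,\qquad \cN_3=P_1(Z)-4h_tZ_2+3h_y(Z_{1,y}+\cN_4).
\end{equation}
By \eqref{sys}, every derivative of a solution $Z$ is a polynomial in the $(y,t)$-derivatives of $Z$ and $h$. It will therefore be enough to estimate $(y,t)$-derivatives.

Let $|f|_j$ be the largest norm, at a given point, of a derivative of $f$ of order $j$ in $(y,t)$. We call a smooth function \emph{Gevrey} if on each compact set $|f|_j\le C^{j+1}(j!)^{3/2}$ for some $C$ and all $j$.

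\subsection{Approximation by Gevrey solutions}

\begin{prop}\label{gev}
Let $Z$ be a smooth $\cA^4$-valued solution of \eqref{sys} near the closure of a bounded open set $\Omega'$. Then $Z$ is a limit in $C^\infty(\Omega')$ of Gevrey solutions. Each of these is the restriction of a Fourier series in $(y,t)$ whose coefficient at frequency $\eta$ is $O(e^{-\delta|\eta|^{2/3}})$, uniformly in $x$, for some $\delta>0$.
\end{prop}

\begin{proof}
Choose a real cutoff $\chi$ of Gevrey class $4/3$, equal to $1$ on $\Omega'$ and compactly supported in the domain of $Z$. Choose a smooth compactly supported $Z^0$ equal to $Z$ near the support of $\chi$. Take $L$ so that both supports lie in $(-L,L)^3$, and regard $y,t$ as periodic with period $2L$.

For $\eta\in(\pi/L)\mathbb Z^2$ let $\lambda=1+|\eta_1|^{1/2}+|\eta_2|^{1/3}$, and use the same letter for the Fourier multiplier. Fix an integer $m\geq0$. For $\sigma,\delta\ge0$, and for functions whose Fourier coefficients are continuous in $x$, put
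\begin{gather*}
\langle f\rangle_\sigma=\sum_\eta\lambda^{3m}e^{\delta|\eta|^{2/3}}\sup_{|x|\le L}e^{-\sigma^2x^2}\|\hat f(x,\eta)\|,\\
\|V\|_\sigma=\langle\lambda^2V_1\rangle_\sigma+\langle\lambda V_2\rangle_\sigma+\langle V_3\rangle_\sigma+\langle\lambda V_4\rangle_\sigma .
\end{gather*}
The weights are submultiplicative, so $\langle fg\rangle_\sigma$ and $\langle gf\rangle_\sigma$ are at most $\langle f\rangle_0\langle g\rangle_\sigma$. The same holds with an extra weight $\lambda$ in each norm. Also $\langle V_{1,y}\rangle_\sigma\le\langle\lambda^2V_1\rangle_\sigma$, and $\cN_4$ involves neither $Z_3$ nor $Z_{1,y}$. Hence
\begin{equation}\label{lip}
\|\chi\cN(V)-\chi\cN(V')\|_\sigma\le C(B)\|V-V'\|_\sigma
\end{equation}
whenever $B$ bounds $\|V\|_0$, $\|V'\|_0$ and $\langle\lambda f\rangle_0$ for $f=\chi,\chi h_y,\chi h_t,\chi h_y^2$. The constant $C(B)$ does not depend on $\sigma$ or $\delta$.

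Next we construct a right inverse $\mathcal G$ of $\partial_x-A$ with
\begin{equation}\label{green}
\|\mathcal GF\|_\sigma\le C_0\sigma^{-1}\|F\|_\sigma\qquad(\sigma>0),
\end{equation}
where $C_0$ depends only on $L$. The symbol $A(i\eta)$ has characteristic polynomial $\kappa^4-4i\eta_2\kappa-3\eta_1^2$. A multiple root satisfies $\kappa^3=i\eta_2$ and $\kappa^4=-\eta_1^2$, which gives $\eta_2^4=-\eta_1^6$. Thus the eigenvalues are simple for real $\eta\ne0$. Let $\lambda_0=\lambda-1$. Conjugation by $\operatorname{diag}(\lambda_0^2,\lambda_0,1,\lambda_0)$ turns $A(i\eta)$ into $\lambda_0A(i\eta')$, with $\eta'$ in the compact set $\{\lambda_0=1\}$. It follows that the spectral projections $\pi_\kappa$ of $A(i\eta)$ are bounded for the weights $(\lambda^2,\lambda,1,\lambda)$, uniformly over the nonzero lattice points.

Let $x_\kappa$ be the point of $[-L,L]$ nearest to $x_*=\operatorname{Re}\kappa/(2\sigma^2)$, and define
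\[
\widehat{\mathcal GF}(x,\eta)=\sum_\kappa\int_{x_\kappa}^xe^{\kappa(x-x')}\pi_\kappa\hat F(x',\eta)\,dx'.
\]
In this integral $x'$ lies between $x_*$ and $x$, and so
\[
(x-x')\operatorname{Re}\kappa+\sigma^2x'^2-\sigma^2x^2=\sigma^2(x'-x_*)^2-\sigma^2(x-x_*)^2\le-\sigma^2(x-x')^2 .
\]
Integrating the Gaussian gives the factor $\sigma^{-1}$. For $\eta=0$ we use $\int_0^xe^{(x-x')A(0)}\hat F(x',0)\,dx'$ and the same inequality with $\kappa=0$. This proves \eqref{green}. The operator $\mathcal G$ commutes with complex conjugation, so it preserves $\cA^4$-valued functions.

Given $0<\varepsilon<1$, we choose the parameters in the following order. With $\delta=0$, let $B$ exceed by $3$ both $\|Z^0\|_0$ and the norms of the four coefficients above. Choose $\sigma\ge C_0$ with $C_0C(B)/\sigma\le\frac12$, and put $\varepsilon'=\varepsilon e^{-\sigma^2L^2}$. Let $Z^1$ be a symmetric partial Fourier sum of $Z^0$, and put
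\[
F=\chi\,\big(AZ^1+\cN(Z^1)-Z^1_x\big).
\]
As the number of terms grows, $Z^1\to Z^0$ and $F\to0$ in $C^\infty$. Fix $Z^1$ with $\|Z^1-Z^0\|_0<\varepsilon$ and $\|F\|_0<\varepsilon'/2$. The functions $Z^1$, $F$ and the four coefficients are of Gevrey class $4/3$ in $(y,t)$, uniformly in $x$. Their norms are therefore finite for all $\delta$ and continuous in $\delta$. So we can fix $\delta>0$ such that $\|F\|_0<\varepsilon'/2$ still holds, and the norms of $Z^1$ and of the coefficients are at most $B-1$.

On the ball $\|V\|_\sigma\le\varepsilon'$ we have $\|V\|_0\le\varepsilon$. By \eqref{lip} and \eqref{green}, the map
\[
V\mapsto\mathcal G\big(F+\chi\cN(Z^1+V)-\chi\cN(Z^1)\big)
\]
is a contraction of this ball. For its fixed point $V$, the function $Z^1+V$ solves \eqref{sys} on $\Omega'$. It has the stated Fourier decay, which gives the Gevrey bounds, and by \eqref{sys} it is smooth in $x$. Its $(y,t)$-derivatives of order at most $m$ are within $2\varepsilon$ of those of $Z$ on $\Omega'$. Since $m$ and $\varepsilon$ are arbitrary, the result follows.
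\end{proof}

\subsection{Dependence on the Cauchy data}

For $\rho\ge1$ and $s=0,1,2,3$ define, at each point,
\[
[f]_s=\sum_{j\ge0}|f|_j\frac{\rho^{2j+s}}{(2j+s)!},\qquad
M_\rho(V)=[V_1]_1+[V_2]_2+[V_3]_3+[V_4]_2 .
\]
For Gevrey functions these series converge locally uniformly, for every $\rho$.

\begin{prop}\label{stab}
Let $\cK'\subset\{|x|\le L\}$ be a compact union of segments parallel to the $x$-axis, each with an endpoint on $x=0$, and put $\rho_0=1+3L$. Let $Z$ be a Gevrey solution of \eqref{sys} near $\cK'$. Then there is a constant $C$ with the following property. Let $I\subset\cK'$ be an interval parallel to the $x$-axis which starts at, and contains, a point of $x=0$. Let $Z'$ be a Gevrey solution near $I$. If $M_{\rho_0}(Z'-Z)\le\varepsilon<1/C$ at the starting point, then $M_1(Z'-Z)\le C\varepsilon$ on $I$.
\end{prop}

\begin{proof}
The definition gives
\begin{equation}\label{rules}
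\partial_\rho[f]_{s+1}=[f]_s,\qquad [f]_{s+1}\le\rho[f]_s,\qquad [f_y]_{s+2},\,[f_t]_{s+2}\le[f]_s .
\end{equation}
Moreover $[fg]_s\le C_1[f]_s[g]_s$ with an absolute constant $C_1$. This follows from Leibniz's rule, because for $i\le j$
\[
\binom{i+j}{i}\frac{(2i+s)!\,(2j+s)!}{(2i+2j+s)!}\le(2i+3)^3\binom{i+j}{i}\binom{2i+2j}{2i}^{-1}\le(2i+3)^3\,2^{-i}.
\]
Let $V=Z'-Z$. By \eqref{rules},
\[
M_\rho(AV)\le[V_2]_1+[V_3]_2+4[V_1]_1+3[V_4]_1+[V_1]_0\le3\partial_\rho M_\rho(V)+4M_\rho(V).
\]
By \eqref{non}, \eqref{rules} and the product estimate, $M_\rho(\cN(Z')-\cN(Z))\le C_2M_\rho(V)$ when $1\le\rho\le\rho_0$ and $M_\rho(V)\le1$. Here $C_2$ depends only on $Z$, $h$, $L$ and $\cK'$.

Now let $\rho=\rho_0-3|x|$ along $I$. The function $M=M_\rho(V)$ is locally Lipschitz in $x$. As long as $M\le1$, it satisfies almost everywhere
\[
\frac{dM}{d|x|}\le M_\rho(V_x)-3\partial_\rho M_\rho(V)\le(4+C_2)M .
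\]
Gronwall's inequality gives the result with $C=e^{(4+C_2)L}$.
\end{proof}

\section{Multisolitons with prescribed Cauchy data}\label{s4}

Let $\gamma>0$ be a small absolute constant, to be fixed in Lemma \ref{wave}, and put
\[
Y_1=e^y,\qquad Y_2=e^{y+\gamma t}.
\]
This section proves the following statement.

\begin{prop}\label{sol}
Let $h$ be a real polynomial and $Z^0$ an $\cA^4$-valued polynomial in $Y_1,Y_2$, both without constant term. There is a sequence of $\cA$-valued quasiwronskian solutions such that, for every compact set of $(y,t)\in\bC^2$, all but finitely many are regular at the points $(h(y,t),y,t)$, and their Cauchy data converge uniformly to $Z^0$. Each $\theta_i$ is a finite combination of exponentials $e^{\xi(z)}$, $z\in\bC$, with coefficients in $\cA_\bC$.
\end{prop}

\subsection{Wave numbers}

The monomials of degree $l\ge1$ in $Y_1,Y_2$ are $Y^\alpha=e^{ly+\omega t}$, where $\alpha=(l,\omega)$ and $\omega\in\{0,\gamma,\dots,l\gamma\}$. To each $\alpha$ we attach four indices $\nu$, of degree $l_\nu=l$, one for each root $k_\nu$ of the dispersion relation
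\[
k^4-4\omega k+3l^2=0 .
\]
Put $p_\nu=\frac12(l/k_\nu+k_\nu)$ and $q_\nu=\frac12(l/k_\nu-k_\nu)$. Then $\xi(p_\nu)-\xi(q_\nu)=k_\nu x+ly+\omega t$. In particular each of the four $q_\nu$ is a root of
\[
\Delta_\alpha(z)=(z^3+\omega)^2-(z^2+l)^3=-3lz^4+\cdots .
\]

\begin{lem}\label{wave}
If $\gamma$ is small enough, the four $k_\nu$ attached to each $\alpha$ are distinct and nonreal, and all the $q_\nu$ are distinct and nonzero. Further, there is a constant $C$ such that for all $\mu,\nu$
\begin{equation}\label{sep}
|p_\nu|,|q_\nu|\le C\sqrt{l_\nu},\qquad
|p_\nu-q_\mu|\ge\frac{\sqrt{l_\mu+l_\nu}}C,\qquad
\operatorname{Re}(p_\nu^2-q_\mu^2)\ge\frac{l_\mu+l_\nu}C .
\end{equation}
If $\nu$ is attached to $\alpha$ of degree $l$, and $\beta$ has degree $n$, then
\begin{equation}\label{div}
|\Delta_\beta(p_\nu)|\ge\frac{n(l+n)^2}C,\qquad
|\Delta_\beta(q_\nu)|\ge\frac{nl(l-n)}C\ \ \text{for } n<l,\qquad
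|\Delta_\alpha'(q_\nu)|\ge\frac{l^{5/2}}C .
\end{equation}
\end{lem}

\begin{proof}
Put $\tau=\omega l^{-3/2}\in[0,\gamma]$. Then $(k_\nu,p_\nu,q_\nu)=\sqrt l\,(\hat k,\hat p,\hat q)(\tau)$, where $\hat k$ is one of the four analytic branches of $\hat k^4-4\tau\hat k+3=0$. At $\tau=0$ we have
\[
\hat k^2=\pm i\sqrt3,\qquad \hat p=e^{\pm i\pi/3}/\hat k,\qquad \hat q=e^{\mp i\pi/3}/\hat k .
\]
So the four values of $\hat p$ have arguments $\pm15^\circ,\pm165^\circ$, and those of $\hat q$ have arguments $\pm75^\circ,\pm105^\circ$. For small $\gamma$ the eight branches stay in narrow separated sectors about these rays, with moduli bounded above and below. This gives \eqref{sep}. It also gives $|q_\nu-q_\mu|\ge C^{-1}\sqrt{l_\mu+l_\nu}$ when $\mu,\nu$ belong to different branches.

Suppose that they belong to the same branch, with parameters $(l,\tau)$ for $\nu$ and $(n,\tau')$ for $\mu$, and $n\le l$. At $\tau=0$ we have $\hat k'=\hat k^{-2}$, and hence $\hat q'/\hat q=-e^{\pm2\pi i/3}\hat k^{-3}$, which is not real. For small $\gamma$ the derivative of $\arg\hat q$ is therefore bounded away from zero, and $|q_\nu-q_\mu|\ge C^{-1}\sqrt l\,|\tau-\tau'|$. It follows that
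\[
(\sqrt l-\sqrt n)\,|\hat q(\tau')|\le|q_\nu-q_\mu|+\sqrt l\,|\hat q(\tau)-\hat q(\tau')|\le C|q_\nu-q_\mu| .
\]
Thus $q_\nu=q_\mu$ only if $\nu=\mu$, and $|q_\nu-q_\mu|\ge C^{-1}(l-n)/\sqrt l$. Now \eqref{div} follows from $\Delta_\beta(z)=-3n\prod(z-q_\mu)$, the product being over the four indices attached to $\beta$.
\end{proof}

\subsection{Choice of the amplitudes}

Take amplitudes $c_\nu\in\cA_\bC$ and put
\[
E_\nu=c_\nu e^{\xi(p_\nu)-\xi(q_\nu)},\qquad E=\operatorname{diag}(E_\nu),\qquad K_{\mu\nu}=\frac1{p_\nu-q_\mu},\qquad \one=(1,1,\dots).
\]
At first we keep only the indices of degree at most $N$. With $\Pi(z)=\prod_\mu(z-q_\mu)$, let
\begin{equation}\label{theta}
\theta_\nu=\frac{e^{\xi(q_\nu)}}{\Pi'(q_\nu)}-\frac{e^{\xi(p_\nu)}}{\Pi(p_\nu)}\,c_\nu .
\end{equation}
Expanding $z^j/\Pi(z)$ in partial fractions gives
\[
\widehat\Theta=\big(q_\mu^j/\Pi'(q_\mu)\big)_{j,\mu}\,(1-KE)\operatorname{diag}\big(e^{\xi(q_\nu)}\big).
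\]
The first factor is an invertible Vandermonde-type matrix, so $\widehat\Theta$ is invertible exactly when $1-KE$ is. Write
\begin{equation}\label{psi}
\psi(z)=\frac{e^{-\xi(z)}\cD e^{\xi(z)}}{\Pi(z)}=1+\sum_\mu\frac{\psi_\mu}{z-q_\mu}.
\end{equation}
The condition $\cD\theta_\nu=0$ says that $\psi_\nu=\psi(p_\nu)E_\nu$. Hence
\begin{equation}\label{cauchy}
(\psi_\nu)=\one E(1-KE)^{-1},\qquad Q=\sum_\nu\psi_\nu+\text{const},\qquad G=\Pi(0)g,\quad g=1-\sum_\nu\frac{\psi_\nu}{q_\nu}.
\end{equation}
The scalar constants do not affect \eqref{qw} or \eqref{miura}. With $D=\partial_x+z$, the identities \eqref{lax} give
\begin{equation}\label{laxpsi}
(\partial_y+z^2)\psi=D^2\psi+u\psi,\qquad(\partial_t+z^3)\psi=D^3\psi+\tfrac32uD\psi+r\psi .
\end{equation}

Now allow all indices. The same formulae, without the scalar constants, define $\psi_\nu,\psi,g,a,b,u,r$ as formal power series in $Y_1,Y_2$ whose coefficients are entire in $x$. The terms of degree at most $N$ are those of the Taylor expansion of the finite solution \eqref{theta}. Therefore \eqref{gen}, \eqref{miura} with $g$ in place of $G$, and \eqref{laxpsi} hold as formal identities.

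Let $S$ be the surface $x=h$. Since $h$ has no constant term, Taylor's formula in $x$ defines the restriction $f|_S$ of any such series. It satisfies
\begin{equation}\label{chain}
\partial_y(f|_S)=(f_y+h_yf_x)|_S,\qquad\partial_t(f|_S)=(f_t+h_tf_x)|_S .
\end{equation}
By \eqref{cauchy}, the coefficient of $Y^\alpha$ in $(a,a_x,a_{xx},b)|_S$ is
\[
\sum_{\nu\text{ attached to }\alpha}\epsilon_\nu c_\nu\,(k_\nu,k_\nu^2,k_\nu^3,l)+\text{terms involving only amplitudes of lower degree},
\]
where $\epsilon_\nu=-1/q_\nu$ for ncmKP and $\epsilon_\nu=-2$ for ncKP. This is an invertible Vandermonde system for four amplitudes. So there is a unique family $(c_\nu)$ whose formal Cauchy data equal $Z^0$. We fix this family for the rest of the section.

\subsection{Decay of the amplitudes}

Consider a power series in $Y_1,Y_2$ with coefficients in a Banach space, and let $X_n$ be the sum of the norms of its coefficients of degree $n$. The series is entire exactly when $X(\rho)=\sum X_n\rho^n$ is finite for all $\rho>0$. We shall use the following test. Suppose that
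\begin{equation}\label{test}
X_n\le\varepsilon_n\Big(B'_n+\sum_{j=1}^nB_jX_{n-j}\Big)\quad(n\ge1),\qquad\varepsilon_n\to0,
\end{equation}
where $B(\rho)$ and $B'(\rho)$ are entire with nonnegative coefficients. Then $X$ is entire. Indeed,
\[
\rho^nX_n\le\varepsilon_n\Big(B'(\rho)+B(\rho)\max_{j<n}\rho^jX_j\Big),
\]
so $\rho^nX_n$ is bounded for each $\rho$.

Let $\mathcal O$ be the algebra of formal series $f$ such that $(\partial_x^jf)|_S$ is entire for all $j\geq0$. By \eqref{chain} it is closed under all three derivatives. It contains $a$ and $b$, by \eqref{sys} and because $Z^0$ and $h$ are polynomials. In the ncmKP case we have
\[
\partial_y(g|_S)=g|_S\,(W+h_yw)|_S,\qquad \partial_y(g^{-1}|_S)=-(W+h_yw)|_S\,g^{-1}|_S .
\]
Since $\partial_y$ multiplies terms of degree $n$ by $n$, test \eqref{test} shows that $g^{\pm1}|_S$ are entire. Then $g_x=gw$ gives $g^{\pm1}\in\mathcal O$. Using \eqref{miura}, we conclude that $u,r\in\mathcal O$ for both equations. Neither $u$ nor $r$ has a term of degree zero.

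Put $\phi_j=(D^j\psi)|_S$ for $0\le j\le4$. By \eqref{psi}, its coefficient $\phi_{j,\beta}(z)$ is rational in $z$. The finite poles are simple and lie among the $q_\mu$ with $l_\mu\le\deg\beta$. If $\nu$ is attached to $\alpha$, the residue of $\phi_{0,\alpha}$ at $q_\nu$ is $c_\nu$. Define
\[
\lambda_n=(1+|z|^2+n)^{1/2},\qquad\Phi_n(z)=\sum_{\deg\beta=n}\ \sum_{j=0}^4\lambda_n^{-j}\|\phi_{j,\beta}(z)\| .
\]
The term of degree zero in $\phi_j$ is $z^j$, so $\Phi_0\le5$.

\begin{lem}\label{decay}
For every $\rho>0$ there is $C_\rho$ such that, for all $\nu$ and $n$,
\[
\|c_\nu\|\le\rho^{-l_\nu}e^{C_\rho\sqrt{l_\nu}},\qquad\Phi_n(p_\nu)\le\rho^{-n}e^{C_\rho\sqrt{l_\nu+n}}.
\]
\end{lem}

\begin{proof}
Apply powers of $D$ to \eqref{laxpsi} and use \eqref{chain}. This gives five equations:
\begin{align*}
(\partial_y+z^2)\phi_j-\phi_{j+2}&=h_y(\phi_{j+1}-z\phi_j)+\big(D^j(u\psi)\big)\big|_S,&&j=0,1,2,\\
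(\partial_t+z^3)\phi_j-\phi_{j+3}&=h_t(\phi_{j+1}-z\phi_j)+\big(D^j(\tfrac32uD\psi+r\psi)\big)\big|_S,&&j=0,1 .
\end{align*}
Give $z$ weight $1$ and $\phi_j$ weight $j$. Give the equations in the two lines weights $j+2$ and $j+3$ respectively. By Leibniz's rule, each right side is a sum of terms $f\phi_i$ and $fz\phi_i$ of weight smaller than that of the equation. Each $f$ is an entire series, independent of $z$, without constant term.

Take the coefficient of $Y^\beta$, where $\beta=(n,\omega)$. Divide each equation by $\lambda_n$ raised to its weight, and use the unknowns $\lambda_n^{-j}\phi_{j,\beta}$. The matrix on the left then has bounded entries and determinant $\pm\lambda_n^{-6}\Delta_\beta(z)$. The right side carries a factor $\lambda_n^{-1}$ and involves only coefficients of lower degree. Since $\lambda_n$ increases with $n$, Cramer's rule gives
\begin{equation}\label{rec}
\sum_{\deg\beta=n}|\Delta_\beta(z)|\sum_{j=0}^4\lambda_n^{-j}\|\phi_{j,\beta}(z)\|\le\lambda_n^5\sum_{i=1}^nB_i\Phi_{n-i}(z),
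\end{equation}
where $B(\rho)=\sum_{i\geq1} B_i\rho^i$ is entire and independent of $z$ and $n$. Let $\delta_n=\lambda_n^5/\min_{\deg\beta=n}|\Delta_\beta(z)|$. Iterating \eqref{rec}, we obtain for $n\ge1$
\begin{equation}\label{iter}
\rho^n\Phi_n\le5\sum_{s=1}^nB(\rho)^s\max_{0<n_1<\dots<n_s=n}\delta_{n_1}\cdots\delta_{n_s}.
\end{equation}

Write $l=l_\nu$. At $z=p_\nu$, \eqref{div} gives $\delta_j\le C\sqrt{l+n}/j$ for $j\le n$. The maximum in \eqref{iter} is then at most $(C\sqrt{l+n})^s/s!$, and the second estimate follows.

At $z=q_\nu$ and for $0<j<l$, \eqref{div} gives
\[
\delta_j\le\frac{Cl^{3/2}}{j(l-j)}\le\frac{2C\sqrt l}{\min(j,l-j)} .
\]
The last denominator takes each positive integer value at most twice. Thus the product of $\delta_j$ over $s$ distinct values of $j$ is at most $(4C\sqrt l)^s/s!$. By \eqref{iter},
\[
\rho^n\Phi_n(q_\nu)\le5e^{4CB(\rho)\sqrt l}\qquad(0\le n<l).
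\]
Finally take $n=l$ in \eqref{rec}, keep only the term containing $\phi_{0,\alpha}$ on the left, and let $z\to q_\nu$. The result is
\[
|\Delta_\alpha'(q_\nu)|\,\|c_\nu\|\le Cl^{5/2}\sum_{i=1}^lB_i\Phi_{l-i}(q_\nu).
\]
The last inequality in \eqref{div} now gives the first estimate.
\end{proof}

\subsection{Invertibility on the Cauchy surface}

Decay of the amplitudes does not by itself prevent the wronskians from degenerating on $S$. To exclude this we construct the inverse of $1-KE$. For infinite row vectors $v$, diagonal matrices $E$ and general matrices $R$ we use the norms
\[
\|v\|=\sum_\nu e^{l_\nu}\|v_\nu\|,\qquad\|E\|_1=\sum_\nu e^{2l_\nu}\|E_\nu\|,\qquad\|R\|_\infty=\sup_{\mu,\nu}e^{-l_\mu-l_\nu}\|R_{\mu\nu}\| .
\]
Let $\ell$ be the Banach space of row vectors of finite norm. We have
\begin{equation}\label{prod}
\|vRE\|\le\|v\|\,\|R\|_\infty\|E\|_1,\qquad\|RER'\|_\infty\le\|R\|_\infty\|E\|_1\|R'\|_\infty ,
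\end{equation}
and $\|K\|_\infty<\infty$ by \eqref{sep}. Let $E^N$ be $E$ with the entries of degree greater than $N$ replaced by zero. There are $4(l+1)$ indices of degree $l$, and $|k_\nu|\le C\sqrt{l_\nu}$. Hence Lemma \ref{decay} shows that $E^N\to E$ in $\|\cdot\|_1$, locally uniformly in $(x,Y_1,Y_2)\in\bC^3$. In particular $E$ is entire. From now on $S$ denotes the complex surface $x=h(Y_1,Y_2)$ in this space.

\begin{lem}\label{inv}
At every point of $S$, right multiplication by $1-KE$ is invertible on $\ell$.
\end{lem}

\begin{proof}
Consider the formal series $R=K+KEK+KEKEK+\cdots$. Each coefficient of each entry is a finite sum, and
\[
1+RE=(1-KE)^{-1},\qquad1+ER=(1-EK)^{-1},\qquad R=(1+RE)K=K(1+ER).
\]
It suffices to show that $R|_S$ is entire for $\|\cdot\|_\infty$. By \eqref{prod}, the first identity then holds between bounded operators at each point of $S$.

Let $\bp=\operatorname{diag}(p_\nu)$ and $\bq=\operatorname{diag}(q_\nu)$, and write $\partial_1=\partial_x$, $\partial_2=\partial_y$. Then $\partial_jE=\bp^jE-E\bq^j$ and $\partial_jR=R(\partial_jE)R$. Hence
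\begin{equation}\label{Req}
\partial_jR+R\bp^j-\bq^jR=(1+RE)(K\bp^j-\bq^jK)(1+ER),
\end{equation}
in which
\[
K\bp-\bq K=\one^T\one,\qquad K\bp^2-\bq^2K=\one^T\one\bp+\bq\one^T\one .
\]
The row $\bv=\one(1+ER)$ has entries $\psi(p_\nu)$. Put $\Psi=\bv E\one^T=\sum_\nu\psi(p_\nu)E_\nu$. Differentiating $\bv(1-EK)=\one$ in $x$ gives $(\bv_x+\bv\bp)(1-EK)=\one\bp+\Psi\one$, and therefore
\[
\one\bp(1+ER)=\bv_x+\bv\bp-\Psi\bv .
\]
Add $h_y$ times the case $j=1$ of \eqref{Req} to the case $j=2$, and restrict to $S$. The restricted series satisfy
\begin{equation}\label{Rlin}
(\partial_y+p_\nu^2-q_\mu^2)R_{\mu\nu}=-h_y(p_\nu-q_\mu)R_{\mu\nu}+(H+REH)_{\mu\nu},
\end{equation}
where
\[
H_{\mu\nu}=\phi_1(p_\nu)+(q_\mu+h_y-\Psi)\,\phi_0(p_\nu).
\]
By Lemma \ref{decay}, for $j=0,1$ and every $\rho$, the coefficients of degree $n$ in $e^{-l_\nu}\phi_j(p_\nu)$ are $O((e/\rho)^n)$, uniformly in $\nu$. Thus $\Psi|_S$ is entire, and $H$ is entire for $\|\cdot\|_\infty$. So \eqref{Rlin} is a linear equation for $R|_S$ with known entire coefficients.

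On terms of degree $n\geq1$, the operator on the left of \eqref{Rlin} is multiplication by $n+p_\nu^2-q_\mu^2$. By \eqref{sep},
\[
|n+p_\nu^2-q_\mu^2|\ge C^{-1}\sqrt n\,\sqrt{l_\mu+l_\nu},\qquad|p_\nu-q_\mu|\le C\sqrt{l_\mu+l_\nu}.
\]
Neither $h_y$ nor $E$ has a term of degree zero. By \eqref{prod}, the coefficients of $R|_S$ therefore satisfy \eqref{test} with $\varepsilon_n=Cn^{-1/2}$, and $R|_S$ is entire.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sol}]
Fix a compact part of $S$. By Lemma \ref{inv} and the convergence $E^N\to E$, it has a neighbourhood in $\bC^3$ on which $1-KE^N$ is invertible for large $N$, with inverses converging uniformly to $(1-KE)^{-1}$. A row $v$ is supported in degrees at most $N$ exactly when $v(1-KE^N)$ is. So the corresponding finite matrix is invertible, and hence so is the wronskian matrix of \eqref{theta}.

By \eqref{cauchy}, the functions $\sum\psi_\nu$ and $g$ of the finite solutions converge uniformly on this neighbourhood. The limits are holomorphic near the whole of $S$, and their Taylor series at the origin are the formal series considered above. In the ncmKP case the limit $g$ is invertible on $S$, because $g^{-1}|_S$ is entire. Thus the finite solutions are regular near the compact set for large $N$, and their Cauchy data converge by Cauchy's estimates. The limit is an entire function of $Y_1,Y_2$ with Taylor series $Z^0$, and so it equals $Z^0$.

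Complex conjugation acts on the indices by $k_{\bar\nu}=\overline{k_\nu}$, without fixed points. Since $h$ is real and $Z^0$ has coefficients in $\cA^4$, uniqueness of the amplitudes gives $c_{\bar\nu}=\overline{c_\nu}$. Hence $\theta_{\bar\nu}=\overline{\theta_\nu}$ on $\bR^3$. Replacing each such pair by its real and imaginary parts leaves $\cD$ unchanged and makes $\Theta$ take values in $\cA$.
\end{proof}

\section{Completeness}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cK_0$ be the projection of $\cK$ to the $(y,t)$-plane. Near each point of $\cK_0$, some constant function has its graph $x=\text{const}$ in $\Omega$. By $x$-convexity, a partition of unity combines these into a continuous function $h_0$ whose graph over $\cK_0$ lies in $\Omega$. Weierstrass's theorem, applied to $h_0/Y_1$, gives a real polynomial $h$ in $Y_1,Y_2$ without constant term which has the same property.

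Pass to the coordinates of Section \ref{s3} for this $h$. Let $\cK'$ be the union of the segments, parallel to the $x$-axis, which join the points of $\cK$ to $x=0$. It is compact, and by $x$-convexity it lies in the domain of the solution $Z$. By Proposition \ref{gev} we may assume that, near $\cK'$, $Z$ is a Gevrey solution with the Fourier decay stated there. Let $\rho_0$ be as in Proposition \ref{stab}.

We now approximate $Z(0,y,t)$ in the seminorm $\sup_{\cK_0}M_{\rho_0}$. Since
\[
[e^{i(\eta_1y+\eta_2t)}]_s\le\rho^se^{\rho|\eta|^{1/2}},
\]
its partial Fourier sums converge in this seminorm. By Cauchy's estimates, uniform convergence on a complex neighbourhood of $\cK_0$ also implies convergence in this seminorm. If $f$ is a partial Fourier sum, then $f/Y_1$ is holomorphic for $\operatorname{Re}Y_1,\operatorname{Re}Y_2>0$. For $T>0$, its Taylor series about $(T,T)$ has coefficients in $\cA^4$ and converges in the bidisc of radius $T$. For large $T$ this bidisc contains the image of $\cK_0$. Thus $Z(0,y,t)$ is a limit of polynomials in $Y_1,Y_2$ without constant term. By Proposition \ref{sol}, for any $\varepsilon>0$ there is a quasiwronskian solution $Z'$, regular on $\{0\}\times\cK_0$, with $M_{\rho_0}(Z'-Z)\le\varepsilon$ there.

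Take $\varepsilon$ small and consider one of the segments of $\cK'$. Let $I$ be its largest initial part on which $Z'$ is regular. This is relatively open in the segment. Near $I$ the solution $Z'$ is analytic, hence Gevrey, and Proposition \ref{stab} gives $M_1(Z'-Z)\le C\varepsilon$ on $I$. Together with \eqref{sys}, this bounds every derivative of $Z'$, and so of $(a',b')$, on $I$. By Lemma \ref{cont}, $I$ is the whole segment. Therefore $Z'$ is regular on $\cK'$, and as $\varepsilon\to0$ it tends to $Z$ uniformly on $\cK'$ with all derivatives.

It remains to put the $\theta_i$ in the form a) or b). They are finite combinations, with coefficients in $\cA$, of real and imaginary parts of exponentials $e^{\xi(z)}$. Regularity on $\cK$ is an open condition on $\Theta$ in the $C^\infty$ topology, and the solution \eqref{qw} depends continuously on $\Theta$. For a), we truncate the series $e^{\xi(z)}=\sum s_kz^k$. For b), a compactly supported distribution which annihilates $e^{\xi(z)}$ for all $z$ in the prescribed set does so for all $z\in\bC$, by the identity theorem. By the Hahn--Banach theorem, every $e^{\xi(z)}$ lies in the closed span of the prescribed exponentials, and we take real and imaginary parts.
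\end{proof}

Over the quaternions $\mathbb H$ the singularities outside $\cK$ can be removed.

\begin{cor}
Every smooth quaternionic solution of \eqref{mkp} or \eqref{kp} on an $x$-convex open set is a $C^\infty$ limit of rational quasiwronskian solutions which are regular on the whole of $\bR^3$.
\end{cor}

\begin{proof}
Take a polynomial $\Theta$ from Theorem \ref{main} and replace it by $\Theta+(s_0,\dots,s_n)T$, where $T$ is a constant $(n+1)\times n$ quaternionic matrix. The wronskian matrix of $s_0,\dots,s_n$ is unitriangular. So at each point of $\bR^3$, the matrix with rows $\Theta,\dots,\Theta^{(n)}$ is an invertible affine function of $T$. The solution is regular at the point if the upper and lower $n\times n$ blocks of this matrix are invertible. Indeed, these blocks are $\widehat\Theta$ and $\widehat\Theta_x$, and the companion matrix $\widehat\Theta_x\widehat\Theta^{-1}$ is invertible only if $G\neq0$.

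In a singular block one column is a right linear combination of the others. Singular blocks are therefore covered by finitely many smooth images of $\bR^{4n^2-4}$. Hence the matrices $T$ for which regularity fails somewhere in $\bR^3$ are covered by finitely many smooth images of $\bR^{4n(n+1)-1}$. They have measure zero, and we can choose $T$ arbitrarily small outside this set.
\end{proof}

Some hypothesis on $\Omega$ is needed in Theorem \ref{main}. Let $\cA$ be the $2\times2$ matrices, and take $J\in\cA$ with $J\ne0$ and $J^2=0$. Let $\varphi(y)$ be of Gevrey class $3/2$, equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$. The series
\[
f=\sum_{k\ge0}(-3)^k\varphi^{(2k)}(y)\frac{x^{4k}}{(4k)!}
\]
defines a smooth solution of $f_{xxxx}+3f_{yy}=0$, equal to $\varphi$ for $|y|\ge1$. On $\Omega=\bR^3\setminus\{x=0,\ |y|\le1\}$, put $(w,W)=(f_xJ,f_yJ)$ for $x>0$ and $(w,W)=(0,0)$ elsewhere. This is a smooth solution of \eqref{mkp}, since all the nonlinear terms vanish. The connection $w\,dx+W\,dy$ has holonomy $1\pm J$ around the circle $x^2+y^2=4$, $t=0$. A quasiwronskian solution regular on this circle has trivial holonomy by \eqref{qw}, and so does any uniform limit of such solutions.

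\section{Conclusions}

The quasiwronskians of \cite{GNS} are particular solutions of the ncmKP equation. We have shown that, on any $x$-convex domain, their limits are exactly the smooth solutions, and that the same holds for ncKP. Only the trivial vacuum and ordinary Darboux transformations are needed. Smooth solutions obtained from other vacua, from binary Darboux transformations or from integral equations are all limits of these. It also follows that an identity or non-strict inequality, continuous in finitely many derivatives of the fields, holds for all smooth solutions as soon as it holds for the rational quasiwronskians at their regular points.

The proof uses the fact that $y$ is real, through the simplicity of the eigenvalues in Proposition \ref{gev}. It therefore does not cover the equations of KP-I type, in which $y$ is replaced by $iy$. It also gives no bound on the size of the quasiwronskian needed for a given accuracy.

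\begin{thebibliography}{99}

\bibitem{BM1} G. Blower and S. J. A. Malham, Direct linearisation of the non-commutative Kadomtsev--Petviashvili equations, arXiv:2412.01686.

\bibitem{BM2} G. Blower and S. J. A. Malham, The noncommutative KP hierarchy and its solution via descent algebra, arXiv:2510.01352.

\bibitem{Dom} A. V. Domrin, Meromorphic extension of solutions of soliton equations, \emph{Izv. Math.} 74 (2010), 461--480.

\bibitem{EGR} P. Etingof, I. Gelfand and V. Retakh, Factorization of differential operators, quasideterminants, and nonabelian Toda field equations, \emph{Math. Res. Lett.} 4 (1997), 413--425.

\bibitem{Gas} M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, \emph{Funct. Anal. Appl.} 14 (1980), 11--15.

\bibitem{GN} C. R. Gilson and J. J. C. Nimmo, On a direct approach to quasideterminant solutions of a noncommutative KP equation, arXiv:nlin/0701027.

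\bibitem{GNS} C. R. Gilson, J. J. C. Nimmo and C. M. Sooman, On a direct approach to quasideterminant solutions of a noncommutative modified KP equation, arXiv:0711.3733.

\bibitem{GNS2} C. R. Gilson, J. J. C. Nimmo and C. M. Sooman, Matrix solutions of a noncommutative KP equation and a noncommutative mKP equation, arXiv:0810.1891.

\bibitem{Kal} T. Kalmes, An approximation theorem of Runge type for kernels of certain non-elliptic partial differential operators, arXiv:1804.08099.

\bibitem{Kri} I. M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, \emph{Russian Math. Surveys} 44:2 (1989), 145--225.

\bibitem{Mal} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, \emph{Ann. Inst. Fourier} 6 (1956), 271--355.

\bibitem{Mar} V. A. Marchenko, The Cauchy problem for the KdV equation with non-decreasing initial data, in \emph{What is Integrability?}, Springer, 1991, 273--318.

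\bibitem{Nir} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, \emph{J. Differential Geom.} 6 (1972), 561--576.

\bibitem{QS} M. Quaschner and W. Steneker, Jet-density of finite-gap solutions for classes of BKM systems, arXiv:2604.16233.

\bibitem{Sato} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, \emph{RIMS K\^oky\^uroku} 439 (1981), 30--46.

\bibitem{Tre} F. Tr\`eves, Relations de domination entre op\'erateurs diff\'erentiels, \emph{Acta Math.} 101 (1959), 1--139.

\bibitem{ext} The extended versions of the noncommutative KP and mKP equations and Miura transformation, arXiv:2404.11391.

\end{thebibliography}

\end{document}
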